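# Sharp threshold and infinitely many positive solitons for a quasilinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u+Vu+\frac\kappa2\Delta(u^2)u=l(u)$ in $\mathbb R^N$ for all $\kappa>0$. For constant $V$ and every subcritical power we prove that existence has a sharp threshold in $\kappa$. In dimensions $2,3,4$ the number of positive solitons is unbounded as $\kappa$ varies. In dimensions $2,3$, for powers up to the cubic, we classify all positive solitons. They form one analytic curve, which turns infinitely often and ends at a soliton with a conical peak. At exactly one value of $\kappa$ there are infinitely many.

## 1. Introduction

Let $N\ge2$, $\kappa>0$, and consider
$$-\Delta u+V(x)u+\tfrac\kappa2\,\Delta(u^2)\,u=l(u)\quad\text{in }\mathbb R^N.\tag{1}$$
We treat the two nonlinearities of Alves, Wang and Shen [3], which come from plasma physics [16] and from superfluid films:

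- **(P)** $l(u)=|u|^{p-1}u$, with $p>1$ and $(N-2)p<N+2$;
- **(S)** $l(u)=\big(1-(1+u^2)^{-3}\big)u$.

The principal part of (1) is $-(1-\kappa u^2)\Delta u$, so ellipticity is lost at $u=\kappa^{-1/2}$.

A *soliton* is a positive $C^2$ solution tending to $0$ at infinity. Let $\mathcal N(\kappa)$ be the number of radially decreasing solitons. For (P) with $V\equiv1$, this counts all solitons up to translation (Lemma 1).

A *peakon* is a positive, radially decreasing, Lipschitz function that tends to $0$, solves (1) classically for $x\neq0$, and satisfies $\kappa^{-1/2}-u(x)\sim c|x|$ at the origin with $c>0$.

### Previous results

For (P) with constant $V$, the soliton is unique when $\kappa=0$ (Kwong [14]) and when $\kappa<0$ (see [1], [11]).

For $\kappa>0$ and $N\ge3$, existence for sufficiently small $\kappa$ was proved in [3] by truncating the principal part. Later work, such as [2] and [18], treats other potentials and the limit $\kappa\to0$. To my knowledge, all existence results for $N\geq 2$ are perturbative in this sense and stay away from the degenerate level. In one dimension the equation can be integrated; see [5], and [9] for nonzero background.

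For semilinear equations with positive mass, three positive solitons were found in [8] for a double power. Any prescribed finite number was obtained in [7] for specially constructed nonlinearities.

### New results

**Theorem 1 (sharp threshold).** Let $N\ge2$ and $V\equiv1$, and assume (P). There is $\kappa^*$, with $0<\kappa^*\le(\frac2{p+1})^{2/(p-1)}$, such that:

1. For every $\kappa\in(0,\kappa^*)$ there is a soliton.
2. For $\kappa>\kappa^*$ there is no soliton, and no nonzero radial $C^2$ solution tending to $0$.
3. For $\kappa=\kappa^*$ there is a soliton if $N\le4$, and a soliton or a peakon if $N\ge5$.

**Theorem 2 (infinitely many solitons).** Let $N\in\{2,3,4\}$.

(a) Let $V\in C^1$ be radial and nondecreasing, with $0<V(0)\le V(\infty)<\infty$. Assume either (P) with $(N-2)p\le N$, or (S) with $V(\infty)<1$. Then for some $\kappa_\sharp>0$, equation (1) has a peakon and an infinite sequence of distinct solitons converging uniformly to it. Moreover $\mathcal N(\kappa)\to\infty$ as $\kappa\to\kappa_\sharp$.

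(b) Let $V\equiv1$ and assume (P), with any subcritical $p$. Then either the conclusion of (a) holds, or $\mathcal N(\kappa)\to\infty$ as $\kappa\to0$.

**Theorem 3 (classification).** Let $N\in\{2,3\}$ and $V\equiv1$, and assume (P) with $1<p\le3$. There is a continuous function $K:(0,1]\to(0,\infty)$, real analytic on $(0,1)$ and with $K(0+)=0$, such that:

1. A soliton with $\sqrt\kappa\max u=a$ exists if and only if $a<1$ and $\kappa=K(a)$. It is unique up to translation.
2. A peakon exists if and only if $\kappa=\kappa_\sharp:=K(1)$. It is unique.
3. $K(a)-\kappa_\sharp$ changes sign infinitely often as $a\to1$. In particular $\kappa_\sharp<\kappa^*=\max K$.
4. $\mathcal N(\kappa)=\infty$ if and only if $\kappa=\kappa_\sharp$. Also $\mathcal N(\kappa)\ge2$ for $\kappa_\sharp<\kappa<\kappa^*$, and $\mathcal N(\kappa)=1$ for small $\kappa$.

I do not obtain closed formulas for $\kappa^*$ and $\kappa_\sharp$. I also do not decide the alternatives in Theorem 1(3) for $N\ge5$ and in Theorem 2(b).

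*Remark.* For (S), a condition such as $V<1$ is needed. At a positive maximum or negative minimum with $\kappa u^2<1$, equation (1) gives $V\le l(u)/u<1$. So the hypothesis $V\ge1$ in Theorem 1.2 of the arXiv version of [3] cannot yield a nonzero decaying solution of the stated size.

### Method

We use the change of variables of [3] and the shooting method of [4]. Near the degenerate level, the equation becomes the Alt–Phillips equation $\Delta s=cs^{-1/3}$. Its radial cone is unstable for $2\le N\le4$ (compare [17, Proposition 3.1]). Obtaining multiplicity from oscillation about a singular solution is an idea of Joseph and Lundgren [13]; see also [6], [10].

Theorem 1 rests on a zero count for the soliton of least amplitude, followed by a Sturm argument in the style of [14]. Theorem 3 rests on a monotonicity property in the parameter, Proposition 8.

## 2. Shooting up to the degenerate level

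Throughout, $n=N-2$ and $V$ is as in Theorem 2(a). Case (S) is considered only under the hypotheses of that theorem. Primes denote $d/dr$, and dots denote $d/dt$ with $t=\ln r$.

### 2.1 Reduction

In case (P), put $\omega=\kappa^{(p-1)/2}$ and $w(x)=\sqrt\kappa\,u(\sqrt\omega\,x)$. In case (S), put $\omega=\kappa$ and $w=\sqrt\kappa\,u$. Then (1) becomes
$$(1-w^2)\Delta w-w|\nabla w|^2+f(r,w)=0,\tag{2}$$
where, respectively,
$$f=w\big(|w|^{p-1}-\omega V(\sqrt\omega\,r)\big),\qquad f=w\Big(1-V(r)-\frac{\omega^3}{(\omega+w^2)^3}\Big).$$
We also allow $\omega=0$, where $f=|w|^{p-1}w$ or $f=(1-V)w$.

The function $f$ is continuous in $(r,w,\omega)$ and locally uniformly Lipschitz in $w$. For $w>0$ it is nonincreasing in $r$ and in $\omega$. Let $F(r,w)=\int_0^wf$. If $\omega>0$, then $f/w$ is strictly increasing in $w>0$. If $\omega=0$, then $f>0$ for $w>0$. Hence, for $0\le r\le\infty$,
$$w>0,\ f(r,w)\le0\quad\Longrightarrow\quad F(r,w)<0.\tag{3}$$

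For $|w|\le1$ let $g=\sqrt{1-w^2}$ and $v=G(w)=\int_0^w\sqrt{1-\tau^2}\,d\tau$. Where $|w|<1$, equation (2) is equivalent to
$$\Delta v+h(r,v)=0,\qquad h=\frac fg,\qquad h_v=\frac{f_w}{g^2}+\frac{wf}{g^4}.\tag{4}$$

**Lemma 1.** Assume (P), $V\equiv1$ and $\omega>0$. Every $C^2$ solution of (2) tending to $0$ satisfies $|w|<1$. If it is positive, it is radially decreasing about some point.

*Proof.* Suppose $m=\max w\ge1$. At a point where $w=1$, (2) gives $|\nabla w|^2=1-\omega$, so $\omega\le1$.

If $m>1$, then $(1-m^2)\Delta w\ge0$ at a maximum point. This gives $m^{p-1}\le\omega\le1$, a contradiction.

If $m=1$, then $\omega=1$, and $\Delta w\ge(w-w^p)/(1-w^2)$ where $0<w<1$. By continuity, $\Delta w\ge(p-1)/2$ at a boundary point of $\{w=1\}$. This is impossible at a maximum.

The same argument applies to $-w$. Finally, $h$ is $C^1$ with Hölder derivative on the range of $v$, and $h(0)=0>h_v(0)$. Positive solutions of such equations that tend to $0$ are radially decreasing [12], [15]. ∎

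### 2.2 The singular initial value problem

Let
$$\mathcal A=\{(a,\omega)\in(0,1]\times[0,\infty):f(0,a)>0\}.$$
For $a<1$, let $v_{a,\omega}$ be the radial solution of (4) with $v(0)=G(a)$ and $v'(0)=0$.

**Lemma 2.** For $(1,\omega)\in\mathcal A$ there is a unique local radial solution $v_{1,\omega}\in C^1[0,r_0]\cap C^2(0,r_0]$ with $v(0)=G(1)$, $v'(0)=0$, and $v<G(1)$ for $r>0$. The corresponding $w$ is Lipschitz, and as $r\to0$,
$$1-w\sim\Big(\frac{f(0,1)}{2N-1}\Big)^{1/2}r,\qquad r^2h_v(r,v_{1,\omega})\to\frac{2N-1}4.\tag{5}$$
The map $(a,\omega)\mapsto v_{a,\omega}\in C^1[0,R]$ is continuous at every point of $\mathcal A$ whose solution exists, with $|w|<1$, on $(0,R]$.

*Proof.* Put $s=G(1)-v$. As $w\to1$ we have $s\sim g^3/3$. So (4) reads $\Delta s=\lambda(r,s)s^{-1/3}$, and as $(r,s)\to0$,
$$\lambda\to\lambda_0=3^{-1/3}f(0,1)>0,\qquad sh_v/h\to1/3.$$

*Existence.* Choose $\delta$ so that $\lambda_0/2\le\lambda\le2\lambda_0$ for $r,s\le\delta$ and parameters near $\omega$. Take any solution with $0\le s(0)\le\delta/2$ and $s'(0)=0$. While $r,s\le\delta$,
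$$s'=r^{1-N}\int_0^r\tau^{N-1}\lambda s^{-1/3}\,d\tau>0.$$
Thus $s'\ge crs^{-1/3}$, which gives $s\ge cr^{3/2}$. Inserting this in the integral gives $s'\le Cr^{1/2}$. These bounds therefore hold on a fixed interval $[0,r_0]$. Together with the equation, they give compactness in $C^1[0,r_0]$. Letting $a\to1$ produces a solution with $s(0)=0$.

*Asymptotics.* For any solution with $s(0)=0$, put $x=r^{-3/2}s$. Then $c\le x\le C$, $\dot x$ is bounded, and
$$\ddot x+(N+1)\dot x+Ax=\lambda x^{-1/3},\qquad A=\tfrac34(2N-1).$$
Any limit of translates of $x$ as $t\to-\infty$ is an entire solution of this equation with $\lambda=\lambda_0$, and it obeys the same bounds. That equation has a strictly dissipated energy and only one equilibrium, $x_0=(\lambda_0/A)^{3/4}$. The limit solution therefore tends to $x_0$ at both ends, has constant energy, and equals $x_0$.

Hence $x\to x_0$ as $t\to-\infty$. This gives $r^2h_v\to A/3$ and $g^4\sim4f(0,1)r^2/(2N-1)$, which is (5). Also $w'=-s'/g$ is bounded.

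*Uniqueness.* The difference $d$ of two such functions $x$ satisfies
$$\ddot d+(N+1)\dot d+\big(2N-1+o(1)\big)d=0\qquad(t\to-\infty).$$
The limit equation is exponentially stable. So some positive definite quadratic form $q(d,\dot d)$ satisfies $\dot q\le-cq$ near $-\infty$. Since $q$ is bounded there, $q\equiv0$.

Compactness and uniqueness give continuity on $[0,r_0]$. Beyond $r_0$ the equation is regular. ∎

### 2.3 Three types of solutions

For $(a,\omega)\in\mathcal A$, let $(0,\bar r)$ be the maximal interval on which $w>0$ and $w'<0$. On it, the energy $E=\frac12v'^2+F(r,w)$ satisfies $E'=-\frac{N-1}rv'^2+F_r<0$. We call $(a,\omega)$:

- *crossing* if $\bar r<\infty$ and $w(\bar r)=0$, in which case $w'(\bar r)<0$;
- *decaying* if $\bar r=\infty$ and $w\to0$;
- *trapped* if $E<0$ somewhere in $(0,\bar r)$.

For $\omega>0$, the decaying pairs correspond exactly to the radially decreasing solitons ($a<1$) and the peakons ($a=1$). Indeed, any such solution has $F(0,a)=E(0)\geq0$, so $(a,\omega)\in\mathcal A$ by (3).

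**Lemma 3.** Each pair has exactly one type. The crossing pairs and the trapped pairs form open subsets of $\mathcal A$. Hence a connected subset of $\mathcal A$ without decaying pairs is entirely crossing or entirely trapped.

*Proof.* Crossing and decaying solutions have $E\ge0$ on $(0,\bar r)$, so they are not trapped. Two other cases can occur.

If $\bar r<\infty$ and $w(\bar r)>0$, then $v'(\bar r)=0\le v''(\bar r)$. So $f\le0$ there, and $E(\bar r)<0$ by (3).

If $\bar r=\infty$ and $w\to c>0$, then (4) forces $f(\infty,c)=0$. Since $v'\to0$ along a sequence, (3) again gives $E<0$ eventually.

Openness follows from Lemma 2. Here $v'<0$ on a locally uniform initial interval because $f(0,a)>0$. ∎

For (P) with $V\equiv1$, a trapped solution satisfies
$$F(w(r))\le E(r_1)<\min\{0,F(a)\}\qquad(r\ge r_1)\tag{6}$$
for some $r_1$. It therefore exists for all $r$ and has a positive lower bound, locally uniformly in $(a,\omega)$.

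**Lemma 4.** Let $\omega=0$.

1. Under the hypotheses of Theorem 2(a), every $(a,0)$ is crossing.
2. In case (P), put $\alpha=2/(p-1)$. A decaying solution satisfies $v\le Cr^{-\alpha}$ and $0<-rv'\le nv$, with $C$ independent of $a$.
3. In case (P), $(a,0)$ is crossing for small $a$.

*Proof.* No pair is trapped, since $F\ge0$. We have $h\ge cv^p$, taking $p=2$ in case (S). For a decaying solution this gives $-v'\ge crv^p/N$, and so $v\le Cr^{-\alpha}$.

The function $rv'+nv$ is decreasing. If it became negative, we would have $(r^nv)'\le-cr^{n-1}$ from then on, and $v$ would vanish. This proves (2) and excludes $N=2$.

For $N\ge3$ it follows that $v\ge cr^{-n}$ for $r\ge1$. If $np\le N$, then
$$r^{N-1}|v'|\ge c\int_1^r\tau^{N-1-np}\,d\tau\to\infty.$$
But $r^{N-1}|v'|\le Cr^{n-\alpha}$ and $\alpha\ge n$. This proves (1).

As $a\to0$, the function $a^{-1}v_{a,0}(a^{-(p-1)/2}r)$ converges in $C^1_{\rm loc}$ to the radial solution of $\Delta y+|y|^{p-1}y=0$ with $y(0)=1$. It is classical that this solution changes sign for subcritical $p$. This proves (3). ∎

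**Lemma 5.** Let $(a,\omega)$ be decaying, with $\omega>0$, and fix $R$ large. For $(\tilde a,\tilde\omega)\in\mathcal A$ close enough to $(a,\omega)$, put $d=v_{\tilde a,\tilde\omega}-v_{a,\omega}$.

- If $\tilde\omega\le\omega$, $d(R)\le0$ and $d'(R)<0$, then $(\tilde a,\tilde\omega)$ is crossing.
- If $\tilde\omega\ge\omega$, $d(R)\ge0$ and $d'(R)>0$, then it is trapped.

*Proof.* Write $v,\tilde v$ for the two solutions. By continuity, $\tilde v$ is positive and decreasing up to $R$. As long as it stays so beyond $R$, both solutions lie in the region near $0$ where $h_v<0$. There $\Delta d=c(r)d+e(r)$, where $c>0$ and $e$ is zero or has the sign of $\tilde\omega-\omega$. So $d$ and $d'$ keep the sign of $d'(R)$ for $r>R$.

In the first case $\tilde v'<v'<0$, and $v-\tilde v$ is positive and increasing. Hence $\tilde v$ reaches $0$. In the second case $\tilde v$ stays away from $0$, so the pair is neither crossing nor decaying. ∎

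**Lemma 6.** Let $2\le N\le4$ and let $(1,\omega)$ be decaying. Fix $R>0$.

1. As $(a,\tilde\omega)\to(1,\omega)$ with $a<1$, the numbers of zeros in $(0,R)$ of $\partial_av_{a,\tilde\omega}$ and of $v_{a,\tilde\omega}-v_{1,\tilde\omega}$ tend to infinity.
2. There are sequences $a_j^\pm\uparrow1$ for which $d=v_{a_j^\pm,\omega}-v_{1,\omega}$ satisfies $d(R)=0$ and $\pm d'(R)>0$.

*Proof.* We have
$$(2N-1)-n^2=(N-1)(5-N)>0.$$
Choose $\sigma$ with $n^2/4<\sigma<(2N-1)/4$. Radial solutions of $\Delta y+\sigma r^{-2}y=0$ have infinitely many zeros near $0$.

Both functions in (1) solve equations $\Delta y+q(r)y=0$, where $q\to h_v(r,v_{1,\omega})$ locally uniformly in $(0,R]$. So (1) follows from (5) and Sturm comparison.

For (2), let $d=v_{a,\omega}-v_{1,\omega}$ and write $(d,r^{N-1}d')=\varrho(\sin\vartheta,\cos\vartheta)$, with $\varrho>0$ and $\vartheta(0)=-\pi/2$. The angle is continuous in $(r,a)$ for $a<1$ near $1$. As $r$ increases, it crosses multiples of $\pi$ only upwards. By (1), $\vartheta(R)\to\infty$ as $a\to1$. So $\vartheta(R)$ takes every large even and odd multiple of $\pi$. ∎

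We shall also use the following principle. Distinct solutions with the same $\omega$ intersect transversally. So their number of intersections is locally constant under deformation, provided the intersections stay in a compact subset of the open interval considered.

## 3. Proof of Theorem 2

### Part (a)

The pair $(1,\omega)$ belongs to $\mathcal A$ for $\omega$ in a bounded interval $[0,\bar\omega)$, and $f(0,1)=0$ at $\bar\omega$. By (3), $E(0)=F(0,1)<0$ near $\bar\omega$, so these pairs are trapped. By Lemma 4, $(1,0)$ is crossing. Lemma 3 gives $\omega_\sharp>0$ such that $(1,\omega_\sharp)$ is decaying. This is a peakon.

The rest of the argument applies to any decaying pair $(1,\omega_\sharp)$ with $\omega_\sharp>0$. By Lemmas 5 and 6, for large $j$,
$$(a_j^-,\omega_\sharp)\text{ is crossing},\qquad(a_j^+,\omega_\sharp)\text{ is trapped}.\tag{7}$$
Passing to subsequences, we may assume the two sequences interlace. By Lemma 3 there is a decaying value of $a$ between any two consecutive terms.

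These values give infinitely many solitons. They converge to the peakon locally uniformly by Lemma 2, and hence uniformly because they are positive and decreasing. Any finite number of the conditions (7) persists for $\omega$ near $\omega_\sharp$. So $\mathcal N(\kappa)\to\infty$ as $\kappa\to\kappa_\sharp$. ∎

### Part (b)

We may assume that $np>N$ and that no $(1,\omega)$ with $\omega>0$ is decaying. By Lemma 3, $(1,\omega)$ is then trapped for all $\omega\in(0,1)$, and $(1,0)$ is decaying. In particular $v_{1,\omega}>0$ on $[0,\infty)$ for all $\omega\in[0,1)$.

**Claim.** There are crossing pairs $(a,0)$ with $a$ arbitrarily close to $1$.

Suppose instead that $v_a=v_{a,0}$ is decaying for all $a\in[a_0,1]$. Here $n/2<\alpha<n$. Put
$$x_a=r^\alpha v_a,\qquad\gamma=2\alpha-n>0,\qquad\Phi(x)=\frac{x^{p+1}}{p+1}-\frac{\alpha(n-\alpha)}2x^2.$$
We have $h=v^p(1+O(v^2))$. By Lemma 4(2), $x_a,\dot x_a,\ddot x_a$ are bounded for large $t$, uniformly in $a$, and
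$$\ddot x_a-\gamma\dot x_a+\Phi'(x_a)=O(e^{-2\alpha t}).$$
Hence $\mathcal E_a=\frac12\dot x_a^2+\Phi(x_a)$ satisfies, uniformly in $a$,
$$\dot{\mathcal E}_a=\gamma\dot x_a^2+O(e^{-2\alpha t}).\tag{8}$$
It follows that $\int^\infty\dot x_a^2<\infty$, that $\dot x_a\to0$, and that $\Phi(x_a)$ converges. So $x_a$ converges to a critical point of $\Phi$. This is either $0$ or the unique positive critical point $x_*$.

At most one $x_a$ tends to $x_*$. Indeed, the difference of two would solve $\ddot d-\gamma\dot d+(\Phi''(x_*)+o(1))d=0$. Since $\gamma>0$ and $\Phi''(x_*)>0$, all nonzero solutions of this equation are unbounded.

*Case 1: $x_1\to0$.* Choose $R$ so that $r^2h_v(v)\le n^2/4$ for $r\ge R$ and $0\le v\le v_1(r)$. By Lemma 6 there is $a\in(a_0,1)$ such that $d=v_1-v_a$ has $d(R)=0<d'(R)$. Sturm comparison with $r^{-n/2}$ shows that $r^{n/2}d$ is increasing for $r>R$. This contradicts $d<v_1\le Cr^{-\alpha}$.

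*Case 2: $x_1\to x_*$.* Then $x_a\to0$ for all $a\in[a_0,1)$. Fix such a value $\bar a$ and a small $\varepsilon>0$. Choose $T$ large so that $x_1>x_*/2$ on $[T,\infty)$ and so that
$$x_a(T),\quad|\mathcal E_a(T)|,\quad e^{-2\alpha T}$$
are all less than $\varepsilon$ for $a$ near $\bar a$.

Since $\mathcal E_a(\infty)=0$, (8) gives $\int_T^\infty\dot x_a^2\le C\varepsilon$ and $|\mathcal E_a|\le C\varepsilon$ on $[T,\infty)$. As $\ddot x_a$ is bounded, $|\dot x_a|\le C\varepsilon^{1/3}$ there. Thus $|\Phi(x_a)|\le C\varepsilon^{2/3}$. Since $\Phi(x_*/2)<0$, we get $x_a<x_*/2<x_1$ on $[T,\infty)$.

The number of intersections of $v_a$ and $v_1$ is therefore finite and locally constant on $[a_0,1)$. This contradicts Lemma 6(1), and the claim is proved.

For a crossing pair $(a,\omega)$, let $\mathcal Z(a,\omega)$ be the number of zeros of $v_{a,\omega}-v_{1,\omega}$ in $[0,\bar r]$. Neither endpoint is a zero, so $\mathcal Z$ is locally constant on the crossing set.

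Given $m$, the claim and Lemma 6 provide $a_1<\dots<a_{m+1}<1$ such that the pairs $(a_i,0)$ are crossing and have distinct values of $\mathcal Z$. The same holds for $(a_i,\omega)$ when $\omega$ is small. So no segment $[a_i,a_{i+1}]\times\{\omega\}$ is entirely crossing. By Lemma 3, each contains a decaying pair. Hence $\mathcal N(\kappa)\ge m$ for all small $\kappa$. ∎

## 4. Proof of Theorem 1

From now on we assume (P) and $V\equiv1$. Thus $f=w^p-\omega w$ for $w\geq0$. A pair that is not trapped has $F(a)\ge0$, that is,
$$\omega\le\tfrac2{p+1}\,a^{p-1}.\tag{9}$$

For $a<1$ and $v=v_{a,\omega}$, put
$$L=\Delta+h_v(v),\qquad\phi=\partial_av,\qquad\psi=\partial_\omega v,\qquad\theta=-rv'.$$
Differentiating (4) gives
$$L\phi=0,\qquad L\psi=w/g,\qquad L\theta=2h.\tag{10}$$
Both $\psi$ and $\theta$ vanish to second order at $r=0$.

If the pair is decaying and $\omega>0$, standard linear asymptotics give $v'/v\to-\sqrt\omega$. Hence $v$, $\theta$ and $\theta'$ decay exponentially. Also, by (10), if $\psi$ is bounded then so is $\psi'$.

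Call such a pair *transversal* if $\psi$ is unbounded above. There are then arbitrarily large $R$ with $\psi(R)>0$ and $\psi'(R)>0$. So Lemma 5 gives:

> **(T)** If $(a,\omega)$ is transversal, then $(a,\tilde\omega)$ is crossing for $\tilde\omega$ slightly below $\omega$, and trapped for $\tilde\omega$ slightly above $\omega$.

Let $\Sigma$ be the set of $\omega>0$ for which a soliton exists. For $\omega\in\Sigma$ there is a least decaying amplitude $a(\omega)<1$, by (9) and Lemma 3.

Amplitudes slightly above $b=\omega^{1/(p-1)}$ are trapped. So Lemma 3 has two consequences. All amplitudes in $(b,a(\omega))$ are trapped, and
$$(a,\omega)\text{ crossing},\ \omega>0\quad\Longrightarrow\quad\omega\in\Sigma\ \text{ and }\ a(\omega)<a.\tag{11}$$

**Proposition 7.** For every $\omega\in\Sigma$, the function $\phi$ at $(a(\omega),\omega)$ has at most one zero, and this pair is transversal.

*Proof.* Let $v=v_{a(\omega),\omega}$.

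*Step 1: zeros of $\phi$.* Consider $v_{a,\omega}$ for $a\in[b,a(\omega))$, where $a=b$ gives the constant solution. By (6), these solutions are global and bounded away from $0$, locally uniformly in $a$. Since $v\to0$, their number of intersections with $v$ is finite and independent of $a$. At $a=b$ it equals one.

As $a\uparrow a(\omega)$, the quotient $(v-v_{a,\omega})/(a(\omega)-a)$ tends to $\phi$ locally uniformly. The zeros of $\phi$ are simple, so $\phi$ has at most one.

*Step 2: the solution decaying at infinity.* Let $\chi$ be an exponentially decaying solution of $L\chi=0$ on $(0,\infty)$, positive for large $r$. Then $\chi$ also has at most one zero.

This is clear if $\chi$ is a multiple of $\phi$. Otherwise $\chi/\phi$ tends to $0$ at infinity and is strictly monotone on intervals where $\phi\ne0$. So $\phi$ vanishes between consecutive zeros of $\chi$, and also after the last one.

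*Step 3: a sign.* We show that
$$I:=\int_0^\infty\chi\,\frac wg\,r^{N-1}\,dr>0.$$
This is clear if $\chi$ has no zero. Suppose it has one, at $r_0$. By (10),
$$2\int_r^\infty\chi h\,\tau^{N-1}\,d\tau=r^{N-1}(\theta\chi'-\chi\theta').$$
The right side is positive at $r_0$. Hence $h>0$ somewhere beyond $r_0$, and so $c:=w(r_0)^{p-1}>\omega$.

The right side tends to $0$ as $r\to0$, because $\chi'=O(r^{1-N})$. Hence $\int_0^\infty\chi h\,r^{N-1}dr=0$. Since $\chi$ and $c-w^{p-1}$ have the same sign,
$$(c-\omega)I=\int_0^\infty\chi\,\frac wg\,(c-w^{p-1})\,r^{N-1}\,dr>0.$$

*Step 4: transversality.* By (10), $r^{N-1}(\chi\psi'-\psi\chi')\to I>0$ as $r\to\infty$. So $\psi/\chi\to+\infty$, and $\psi$ is eventually positive. If $\psi$ were bounded, this Wronskian would tend to $0$. ∎

*Proof of Theorem 1.* By Lemma 4(3), openness and (11), $\Sigma$ is nonempty. By (9), $\omega^*=\sup\Sigma\le2/(p+1)$. Put $\kappa^*=(\omega^*)^{2/(p-1)}$.

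Fix $\omega_0\in\Sigma$ and let
$$\Sigma_0=\{\omega\in\Sigma:\ \omega\le\omega_0,\ a(\omega)\le a(\omega_0)\}.$$
This set is closed in $(0,\omega_0]$, by (9), Lemma 3 and the bound $a(\omega_0)<1$. By Proposition 7, (T) and (11), it contains a left neighbourhood of each of its points. Hence $\Sigma_0=(0,\omega_0]$. This proves (1).

By definition there is no soliton for $\omega>\omega^*$. Consider a nonzero radial solution tending to $0$. It has $|w|<1$ by Lemma 1, and we may assume $w(0)>0$. Its energy is nonincreasing, hence nonnegative. So it is crossing or decaying, and $\omega\in\Sigma$ by (11). This proves (2).

Finally, let $\omega_j\uparrow\omega^*$ with $a(\omega_j)\to a^*\le1$. By (9) and Lemma 3, $(a^*,\omega^*)$ is decaying. If $N\le4$ and $a^*=1$, Lemma 6(1) contradicts Proposition 7. This proves (3). ∎

## 5. Proof of Theorem 3

By Lemma 6, $\phi$ can have arbitrarily many zeros, so the argument of Proposition 7 does not apply to all solitons. We replace it by an invariant region.

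**Proposition 8.** Let $N\in\{2,3\}$ and $1<p\le3$. Let $(a,\omega)\in\mathcal A$ with $a<1$ and $\omega>0$. Then $\psi>0$ on $(0,\bar r)$. If the pair is decaying, it is transversal.

*Proof.* In Steps 1–3 we work on the initial subinterval of $(0,\bar r)$ where $w^{p-1}>\omega$.

*Step 1: an autonomous system.* Put $\rho=(w^{p-1}-\omega)^{-1}$, so that $h=w/(g\rho)$. Define the positive quantities
$$Y=\frac{r^2h}\theta,\qquad\xi=-\frac{\dot w}w,\qquad U=\frac{\dot g}g,\qquad Z=\frac{\dot\rho}\rho,\qquad X=\xi+Z.$$
Then $\theta=gw\xi$, $U=w^2\xi/g^2$ and $Z=(p-1)w^{p-1}\rho\,\xi$. In particular
$$Z_0:=Z-(p-1)\xi\ge0.$$
Equation (4) says $\dot\theta/\theta=Y-n$. Logarithmic differentiation gives
$$\begin{aligned}\dot Y&=Y(N-Y-U-X),&\dot U&=U(Y-n-3U-\xi),\\ \dot\xi&=\xi(Y-n-U+\xi),&\dot Z&=Z(Y-n-U+\xi+Z_0).\end{aligned}\tag{12}$$
As $t\to-\infty$, we have $Y\to N$ and $\xi,U,Z\to0$.

Since $h$ decreases along the solution, $r^n\theta=\int_0^r\tau^{N-1}h\,d\tau>r^Nh/N$. So $Y<N$. Then $\dot U<0$ whenever $U=2/3$. Thus
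$$0<Y<N,\qquad0<U<\tfrac23.\tag{13}$$

*Step 2: a barrier.* Let $\nu=2$ if $N=2$, and $\nu=5/3$ if $N=3$. We claim that
$$J:=\nu Y+X-U>N.\tag{14}$$
This holds near $t=-\infty$. By (12),
$$\dot X-\dot U=X(Y-n-U)-U(Y-n)+3U^2+\Xi,\qquad\Xi=(X+U)\xi+ZZ_0.$$

We have $\Xi\ge\frac13X(X+U)-\frac1{24}U^2$. This is clear if $\xi\ge X/3$. Otherwise put $\delta=X/3-\xi\in(0,X/3)$. Then $Z=\frac23X+\delta$, and $Z_0\ge Z-2\xi=3\delta$ because $p\le3$. Therefore
$$\Xi-\tfrac13X(X+U)\ge\delta(X+3\delta-U)\ge6\delta^2-U\delta\ge-\tfrac1{24}U^2.$$

At a point where $J=N$ we have $X=N+U-\nu Y$, and so
$$\dot J\ge\nu Y\big((\nu-1)Y-2U\big)+X\big(Y-n-\tfrac23U+\tfrac13X\big)-U(Y-n)+\tfrac{71}{24}U^2.$$

For $N=3$, expanding and using $U<2/3$ gives
$$\dot J\ge\tfrac43Y+\tfrac{10}{27}Y^2-\tfrac{10}3UY+\tfrac{21}8U^2\ge\tfrac{10}{27}Y^2-\tfrac43UY+\tfrac{21}8U^2>0,$$
since the last form is positive definite.

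For $N=2$, the condition $X>0$ gives $Y<1+U/2<4/3$. Expanding and minimizing in $U$ gives
$$\dot J\ge\tfrac43-\tfrac23Y+\tfrac43Y^2-4UY+\tfrac{21}8U^2\ge\tfrac43-\tfrac23Y-\tfrac4{21}Y^2>\tfrac{20}{189}.$$

So $J$ cannot reach $N$, and (14) holds. With $\mu_0=Y-n+X-U$, it says
$$\mu_0>2-(\nu-1)Y\ge2-Y.\tag{15}$$
From (12) we also get
$$\mu:=\ddot\rho/\dot\rho=\mu_0+Z_0\ge\mu_0,\qquad\dot Y=Y(2-2U-\mu_0).\tag{16}$$

*Step 3: the linearized equation.* Put
$$\eta=2\psi/\theta,\qquad M=r^{N-1}(\theta\psi'-\psi\theta')=\tfrac12r^n\theta^2\dot\eta.$$
By (10),
$$M'=r^{N-1}\big(\theta w/g-2h\psi\big).\tag{17}$$
Equivalently, $\ddot\eta+(2Y-n)\dot\eta=2Y(\rho-\eta)$. Define
$$k=\frac{\dot\eta}{\dot\rho},\qquad z=\frac{\rho-\eta}{\dot\rho}-\frac k2.$$
Then
$$\dot k=2Yz-(Y-n+\mu)k,\qquad\dot z=1-(Y+\mu)z-\tfrac12(N-Y)k.\tag{18}$$

Near $r=0$, both $\eta$ and $\rho$ are smooth functions of $r^2$, and $\eta(0)=\rho(0)$. Also $\rho=\rho(0)+\rho_1r^2+O(r^4)$ with $\rho_1>0$. Comparing the coefficients of $r^2$ in the equation for $\eta$ gives
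$$k\to\frac N{2(N+2)},\qquad z\to\frac1{N+2}\qquad(t\to-\infty).$$
So the solution starts in the region
$$0<z<\tfrac12,\qquad0<k<\bar k:=\tfrac12(4-N+Y).$$
Suppose there is a first time at which it reaches the boundary. We exclude the four sides in order.

- If $z=\frac12$, then $\dot z\le1-\frac12(Y+\mu_0)<0$ by (15).
- If $k=\bar k$, then (16) and (18) give
$$2\tfrac{d}{dt}(k-\bar k)\le2UY-(Y-n)(4-N+Y)-(4-N)\mu_0.$$
By (13) and (15), the right side is less than $-(Y-1)^2$ if $N=3$, and less than $\frac43Y-Y^2-4$ if $N=2$. In both cases it is negative.
- If $z=0$, we now know $k<\bar k$. So $\dot z>1-\frac14(N-Y)\big(4-(N-Y)\big)\ge0$.
- If $k=0$, we now know $z>0$. So $\dot k=2Yz>0$.

Each case contradicts the choice of a first time. Hence $k>0$, so $\eta$ is increasing from $\rho(0)>0$. Thus $M>0$ and $\psi>0$.

*Step 4: the remaining interval.* On the rest of $(0,\bar r)$ we have $h\le0$. By (17), $M$ increases as long as $\psi>0$. In turn, $\psi/\theta$ increases as long as $M>0$. So $\psi>0$ on all of $(0,\bar r)$.

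If the pair is decaying, then $M\ge c>0$ for large $r$. A bounded $\psi$ would give $M\to0$. So $\psi$ is unbounded above. ∎

*Proof of Theorem 3.*

**The curve.** Fix $a<1$. The pair $(a,0)$ is crossing by Lemma 4, and $(a,\omega)$ is trapped when (9) fails. So the set of decaying $\omega$ is nonempty and compact.

By Proposition 8 and (T), each of its points has crossing pairs immediately to the left and trapped pairs immediately to the right. So the set is finite. Two consecutive points would contradict Lemma 3, so it is a single point $\Omega(a)>0$.

The pair $(a,\omega)$ is crossing for $\omega<\Omega(a)$ and trapped for $\omega>\Omega(a)$. By openness, $\Omega$ is continuous. By (9), $\Omega(0+)=0$. Put $K=\Omega^{2/(p-1)}$. With Lemma 1, this proves (1).

**The endpoint.** The limit points of $\Omega(a)$ as $a\to1$ form an interval $[\omega_1,\omega_2]\subset[0,\frac2{p+1}]$. Each $(1,\omega)$ with $\omega$ in this interval is decaying. So $\omega_1>0$ by Lemma 4.

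Fix $R$. For $a$ near $1$, all the solutions $v_{a,\omega}$ with $\omega\in[\omega_1,\omega_2]$ are positive and decreasing on $(0,R]$. Proposition 8 gives $v_{a,\omega_1}\le v_{a,\omega_2}$ there. Letting $a\to1$ and then $R\to\infty$, we get $v_{1,\omega_1}\le v_{1,\omega_2}$ everywhere.

Since $r^{-1}\ln v_{1,\omega_i}\to-\sqrt{\omega_i}$, it follows that $\omega_1=\omega_2$. So $\Omega$ extends continuously to $a=1$, and $(1,\Omega(1))$ is a peakon.

If $(1,\omega)$ is any peakon, (7) shows that $\Omega(a)-\omega$ changes sign infinitely often as $a\to1$. So $\omega=\Omega(1)$. Together with the uniqueness in Lemma 2, this proves (2) and (3).

**Analyticity.** Write $h(v)/v=-\omega+H(\ln v,\omega)$. The function $H(\beta,\omega)$ is holomorphic for $\operatorname{Re}\beta$ very negative. Both $H$ and $H_\beta$ are $O(e^{\delta\operatorname{Re}\beta})$ there, for some $\delta>0$. The function
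$$\hat v(r)=\exp\Big(\beta-\int_R^r(\sqrt\omega+y)\,d\tau\Big)$$
solves (4) on $[R,\infty)$ with bounded $y$ if and only if
$$y(r)=-\int_r^\infty e^{-2\sqrt\omega(\tau-r)}\Big[y^2-\frac{N-1}\tau(\sqrt\omega+y)+H(\ln\hat v,\omega)\Big]d\tau.$$

Fix $a_0<1$, put $\omega_0=\Omega(a_0)$, and take $R$ large. For $(\beta,\omega)$ in a complex neighbourhood of $(\ln v_{a_0,\omega_0}(R),\omega_0)$, the right side is a uniform contraction on a small ball of $C_b[R,\infty)$. Its fixed point $y(\cdot\,;\beta,\omega)$ is holomorphic in $(\beta,\omega)$. At the central parameter it reproduces $v_{a_0,\omega_0}$, because $v'/v\to-\sqrt{\omega_0}$. Hence
$$D(a,\omega)=\frac{v_{a,\omega}'(R)}{v_{a,\omega}(R)}+\sqrt\omega+y\big(R;\ln v_{a,\omega}(R),\omega\big)$$
is analytic and vanishes at $(a_0,\omega_0)$. Its nearby real zeros are decaying pairs.

Suppose $D_\omega(a_0,\omega_0)=0$, and take $\beta=\ln v_{a_0,\omega}(R)$. Then $\psi$ and $d\hat v/d\omega$ solve the same linear equation with the same data at $R$. So $\psi=O(rv)$ is bounded, contradicting Proposition 8. The implicit function theorem now shows that $\Omega$ and $K$ are analytic.

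**Counting.** For $\kappa\ne\kappa_\sharp$, the set $K^{-1}(\kappa)$ is compact in $(0,1)$. It is finite because $K$ is analytic and not constant. By (3), $K^{-1}(\kappa_\sharp)$ is infinite. The intermediate value theorem gives $\mathcal N\ge2$ on $(\kappa_\sharp,\kappa^*)$.

It remains to prove uniqueness for small $\kappa$. We use Kwong's theorem [14]. The equation $\Delta Q-Q+Q^p=0$ has a unique positive radial decaying solution $Q$, and $\Delta-1+pQ^{p-1}$ has no nonzero bounded radial function in its kernel.

Consider solitons with $\kappa\to0$. Then $a\to0$, because $K$ is positive and continuous on $(0,1]$. Along a subsequence, $\omega/a^{p-1}\to\lambda\in[0,\frac2{p+1}]$. The functions $a^{-1}v(a^{-(p-1)/2}r)$ then converge in $C^1_{\rm loc}$ to the solution of
$$\Delta y-\lambda y+y^p=0,\qquad y(0)=1.$$
This limit is nonnegative and nonincreasing, and it has nonnegative energy. So it is positive and tends to $0$. Subcriticality forces $\lambda>0$, and so $y$ is a rescaling of $Q$. Hence $\kappa^{-1/2}v(r/\sqrt\omega)\to Q$. The convergence is uniform, because these functions are positive and decreasing.

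Suppose there were two distinct radial solitons along a sequence $\kappa\to0$. The difference of their rescalings, normalized in $L^\infty$, solves
$$\Delta d+\big(pQ^{p-1}-1+o(1)\big)d=0.$$
By the maximum principle, $|d|$ attains its maximum in a fixed ball. A subsequence therefore converges to a nonzero bounded radial element of the kernel of $\Delta-1+pQ^{p-1}$. This is a contradiction, and (4) follows. ∎
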